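\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ham}{\mathbf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

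\begin{document}

\title[A hyperbolic 5-manifold over a rational homology sphere]{A closed hyperbolic 5-manifold which is a five-fold branched cover of a rational homology sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a closed orientable hyperbolic 5-manifold and determine all of its Betti numbers. They are $1,0,4,4,0,1$, and the volume is $91\zeta(3)/2<55$. The manifold has an isometry of order five, fixing only finitely many closed geodesics, such that the quotient has the rational homology of $S^5$. The main point is the middle cohomology. We compute it by classifying a family of cusp forms on $\GL_4$ ramified only at $2$ and $3$, using Weil's explicit formula for their exterior square lifts.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How close can a closed hyperbolic manifold be to a homology sphere? In dimension three the question has a quantitative form. Abdurrahman--Adve--Giri--Lowe--Zung \cite{AAGLZ} measure it by the spectral gap on coclosed 1-forms, and they construct infinitely many hyperbolic homology spheres for which this gap is uniform. Above dimension three the qualitative question is open: to our knowledge, no closed hyperbolic rational homology sphere has been found. Emery \cite{Eme} ruled out arithmetic ones in even dimensions greater than four.

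Dimension five is the first in which the Euler characteristic gives no information and the first Betti number does not suffice. Chen \cite{Chen} constructed closed hyperbolic 5-manifolds with $b_1=0$ and volume less than $250\,000$, and left the computation of their higher Betti numbers open. We know of no closed hyperbolic 5-manifold for which $b_2$ has been determined. There is a spectral reason for the difficulty. On $\HH^5$ the Laplacian has a gap on 1-forms, but on 2-forms zero lies in the continuous spectrum, just as it does for 1-forms on $\HH^3$. Harmonic 2-forms belong to a tempered representation, so bounds towards the Ramanujan conjecture do not constrain them.

Our main results are as follows.

\begin{thm}\label{thm:1}
There is a closed orientable hyperbolic 5-manifold $M$ with Betti numbers
\[
(b_0,b_1,b_2,b_3,b_4,b_5)=(1,0,4,4,0,1).
\]
Its volume is $91\zeta(3)/2=54.69\ldots$
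\end{thm}

\begin{thm}\label{thm:2}
The manifold $M$ has an isometry of order five whose fixed set is a nonempty finite union of closed geodesics, and the quotient of $M$ by this isometry has the rational homology of $S^5$.
\end{thm}

We set out to construct a hyperbolic rational homology 5-sphere, and we fall short of this. The quotient in Theorem~\ref{thm:2} is not a manifold along finitely many circles, and the cover which removes this defect has four classes in degree two.

Both theorems come from a classification of automorphic forms. In Section~\ref{sec:prelim} we attach to each tame discrete series representation of $\GL_4(\Q_p)$ a Frobenius orbit of characters $\theta_p$ of $\F_{p^4}^\times$. Let $\cA$ be the set of cuspidal automorphic representations $\pi$ of $\GL_4(\A_\Q)$ with trivial central character such that
\begin{enumerate}[label=(\roman*)]
\item $\pi_\infty$ is tempered, with the infinitesimal character of the trivial representation;
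\item $\pi_p$ is unramified for $p\ge5$;
\item $\pi_2$ and $\pi_3$ are tame discrete series, and $\theta_3$ has order $1$, $4$ or $8$.
\end{enumerate}

\begin{thm}\label{thm:3}
The set $\cA$ has exactly one element. For this element, $\theta_2$ has order five and $\theta_3$ is trivial.
\end{thm}

The proofs use neither the Riemann hypothesis nor a computer search. Section~\ref{sec:definite} uses the endoscopic classification for odd orthogonal groups \cite{Art,Ish}, and so inherits the dependence of those works on the twisted weighted fundamental lemma. The other sections do not use it, and they already give the volume, $b_1(M)=0$ and $b_2(M)\le7$.

\subsection{Relation to other work}
The fundamental group of $M$ consists of units in a division algebra of degree four over $\Q$. The corresponding noncompact quotients of $\HH^5$, which come from matrices over a quaternion algebra, are studied in \cite{Sch}. That a division algebra can force vanishing of cohomology in low degrees is known from work of Rapoport, Rogawski and Clozel on unitary groups; see \cite{Clo}. Bergeron--Clozel \cite{BC} proved vanishing of $b_1$ for the congruence hyperbolic 7-manifolds coming from triality. Our proof that $b_1=0$ is of this kind. Such arguments do not reach the middle degree.

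For the middle degree we use the positivity method of Stark, Odlyzko and Serre. It was applied to automorphic forms by Mestre \cite{Mes} and Fermigier \cite{Fer}, and to Rankin--Selberg $L$-functions by Miller \cite{Mil}, Chenevier--Lannes \cite{CL} and Chenevier \cite{Che}. The additional step here is to apply it to the constituents of Kim's exterior square lift \cite{Kim}. In dimension three, Calegari--Dunfield \cite{CD} used automorphic forms to produce rational homology spheres, and Lin--Lipnowski \cite{LL} used positivity in the Selberg trace formula to bound the coexact spectrum. The use of definite quadratic forms in five variables to study forms on $\GL_4$ of symplectic type is also well established; see \cite{DPRT}.

\subsection{Organization}
Section~\ref{sec:heu} explains the choices made in the construction, and Section~\ref{sec:prelim} collects local facts. In Section~\ref{sec:construction} we construct $M$ and deduce Theorems~\ref{thm:1} and~\ref{thm:2} from Theorem~\ref{thm:3}. Section~\ref{sec:explicit} records the form of the explicit formula that we need. Theorem~\ref{thm:3} is proved in Sections~\ref{sec:wedge} and~\ref{sec:definite}. Section~\ref{sec:q} contains some questions.

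\section{Heuristics}\label{sec:heu}

Nothing in this section is used in the proofs.

\subsection{Torsion}
It is easy to find hyperbolic 5-orbifolds with the rational homology of a sphere: double a compact Coxeter polytope. The trouble is that their local groups are large. The polytope used in \cite{Chen} has a vertex group with $14400$ rotations, so its manifold covers have large degree. A division algebra has few elements of finite order. In our case a cyclic cover of degree $60$ removes them all.

\subsection{Tame level}
This cover is defined by congruence conditions modulo the maximal ideals at the two primes where the algebra ramifies. For a tame discrete series representation $\pi_p$ of $\GL_4(\Q_p)$, the conductor of $\pi_p\times\pi_p^\vee$ is $p^{12}$, whatever the character $\theta_p$. So from the point of view of the explicit formula, passing to the cover does not increase the conductor.

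\subsection{The exterior square}
The explicit formula for $L(s,\pi\times\pi^\vee)$ compares the conductor with an archimedean term, and it loses a fixed amount because of the pole at $s=1$. For $\pi\in\cA$ this loss is slightly too large to give a contradiction. The $L$-function of $\Lambda^2\pi\times\Lambda^2\pi^\vee$ has degree $36$ instead of $16$, and if $\Lambda^2\pi$ is cuspidal it still has only one pole. That is enough. It forces $\pi$ to be symplectic, and symplectic forms can be counted with the root lattice $A_5$.

\section{Preliminaries on local parameters}\label{sec:prelim}

We identify representations of general linear groups over local fields with their Langlands parameters. We write $\chi$ for the quadratic Dirichlet character of conductor $3$.

\subsection{The real place}
For $w\ge0$, let $I_w$ be the representation of the Weil group of $\R$ induced from $z\mapsto(z/|z|)^w$. Then $I_0=\one\oplus\sgn$, the $L$-factor of $I_w$ is $\Gamma_\C(s+w/2)$, and $I_a\otimes I_b=I_{a+b}\oplus I_{|a-b|}$. A generic unitary representation of $\GL_4(\R)$ with the infinitesimal character of the trivial representation is tempered and has parameter $I_3\oplus I_1$. We have
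\begin{equation}\label{eq:wedgeinf}
\Lambda^2(I_3\oplus I_1)=I_4\oplus I_2\oplus\one\oplus\one .
\end{equation}

\subsection{Tame discrete series}
Let $S_n$ be the $n$-dimensional irreducible representation of the Deligne $\SL_2$, and let $\eta$ be the unramified quadratic character. Let $D_p$ be a central division algebra of degree four over $\Q_p$, with maximal order $\cO_p$ and maximal ideal $\mathfrak P_p$. Its residue field is $\F_{p^4}$.

An irreducible representation of $D_p^\times$ which is trivial on $1+\mathfrak P_p$ restricts to $\cO_p^\times$ as the sum, without multiplicities, of a Frobenius orbit of characters $\theta$ of $\F_{p^4}^\times$. Let $f\in\{1,2,4\}$ be the size of the orbit. The local Jacquet--Langlands correspondence matches these representations with the \emph{tame discrete series} of $\GL_4(\Q_p)$, namely those with tamely ramified parameter. This parameter is
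\[
\phi=\Ind(\xi)\otimes S_{4/f},
\]
where $\xi$ is a tame character of the unramified extension of degree $f$ whose restriction to inertia is $\theta$; see \cite{BH}. For $\pi\in\cA$ we call the pair of orders of $\theta_2$ and $\theta_3$ the \emph{type} of $\pi$. It lies in $\{1,3,5,15\}\times\{1,4,8\}$.

The conductor exponent of a tame parameter is the codimension of the space of vectors fixed by inertia and killed by monodromy. So if $\phi$ is tame of dimension $n$, the exponent $e(\phi)$ of $\phi\otimes\phi^\vee$ is $n^2$ minus the dimension of the commutant of inertia and monodromy. In particular $e(\phi)\le n^2-n$. We write
\[
a_\phi(p^k)
\]
for the trace of the $k$-th power of Frobenius on this commutant. These are the coefficients of the logarithmic derivative of $L(s,\phi\otimes\phi^\vee)$.

\begin{lem}\label{lem:local}
Let $\phi$ be the parameter of $\pi_p$, where $\pi\in\cA$ and $p\in\{2,3\}$. The indecomposable summands of $\Lambda^2\phi$ and the exponent $e(\Lambda^2\phi)$ are as follows.
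\begin{center}
\begin{tabular}{cccc}
\toprule
$p$ & order of $\theta_p$ & dimensions of the summands & $e(\Lambda^2\phi)$\\
\midrule
$2,3$ & $1$ & $5,1$ & $28$\\
$2$ & $3$ & $3,1,2$ & $28$\\
$2$ & $5$ & $4,1,1$ & $28$\\
$2$ & $15$ & $4,2$ & $30$\\
$3$ & $4$ & $3,1,1,1$ & $26$\\
$3$ & $8$ & $3,1,2$ & $28$\\
\bottomrule
\end{tabular}
\end{center}
If $p=3$, then $a_{\Lambda^2\phi}(3)\ge16/9$ and $a_{\Lambda^2\phi}(9)\ge2$. If $\theta_2$ has order $15$, then $a_{\Lambda^2\phi}(4)=2$ and $a_{\Lambda^2\phi}(16)=6$.
\end{lem}

\begin{proof}
If $\theta$ is trivial, then $\phi=\mu\otimes S_4$ with $\mu$ unramified, and $\Lambda^2\phi=\mu^2\otimes(S_5\oplus S_1)$. The commutant has dimension $5+1+2=8$, and $a(p^k)=\sum_{j=0}^4p^{-jk}+1+2p^{-2k}>2$.

Suppose $f=2$, so that $\theta$ has order $3$, $4$ or $8$. With $\delta=\det\Ind(\xi)$ we have
\begin{equation}\label{eq:f2}
\Lambda^2\phi=(\delta\otimes S_3)\oplus\delta\eta\oplus\Ind(\xi^2).
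\end{equation}
Inertia acts on the first two summands by $\theta^{p+1}$, and on the last by $\theta^2$ and $\theta^{2p}$, both different from $\theta^{p+1}$. Thus $\delta$ is unramified unless $\theta$ has order $8$. The last summand is irreducible unless $\theta$ has order $4$, in which case it is a sum of two characters, each equal to $\chi$ on inertia. The first two summands contribute $6$ to the dimension of the commutant, and they contribute
\[
(1+p^{-k}+p^{-2k})+1+2(-1)^kp^{-k}
\]
to $a(p^k)$. For $p=3$ this equals $16/9$ when $k=1$ and exceeds $2$ when $k=2$. The last summand contributes $2$ or $4$ to the dimension and a nonnegative amount to $a(p^k)$.

If $f=4$, then $p=2$. Here $\Lambda^2\phi$ is the sum of an irreducible representation with inertia characters $\theta^3,\theta^6,\theta^9,\theta^{12}$ and a two-dimensional one with inertia characters $\theta^5,\theta^{10}$. The latter is unramified if $\theta$ has order $5$ and irreducible if $\theta$ has order $15$. Finally, an irreducible tame parameter of dimension $d$ has $a(p^k)=d$ if $d\mid k$, and $a(p^k)=0$ otherwise.
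\end{proof}

\section{Construction}\label{sec:construction}

\subsection{The manifold}
Let $D$ be the central division algebra of degree four over $\Q$ with local invariants
\[
\operatorname{inv}_2D=\operatorname{inv}_3D=\tfrac14,\qquad \operatorname{inv}_\infty D=\tfrac12,
\]
and zero elsewhere. Then $D\otimes\R=M_2(\Ham)$, where $\Ham$ is Hamilton's algebra, and $\SL_2(\Ham)/\{\pm1\}$ is the group of orientation preserving isometries of $\HH^5$. Let $\cO$ be a maximal order in $D$. Reduced norms from $D^\times$ are positive, so $\cO^\times\subset\SL_2(\Ham)$. Since $D$ is a division algebra,
\[
\Gamma_0=\cO^\times/\{\pm1\}
\]
is a cocompact lattice.

By strong approximation, reduction modulo $\mathfrak P_2$ and $\mathfrak P_3$ maps $\cO^\times$ onto the product of the norm one subgroups $\mu_{15}=\F_{16}^\times$ and $\mu_{40}\subset\F_{81}^\times$. So we have a surjection
\[
r\colon\Gamma_0\to\mu_{15}\times\mu_4\cong\Z/60,\qquad
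r(x)=\bigl(x\bmod\mathfrak P_2,\ (x\bmod\mathfrak P_3)^{10}\bigr).
\]
Put $\Gamma=\ker r$ and $M=\Gamma\backslash\HH^5$.

\begin{prop}\label{prop:vol}
The group $\Gamma$ is torsion-free, and $\Vol(M)=91\zeta(3)/2$.
\end{prop}

\begin{proof}
An element of prime order in $\Gamma_0$ lifts to an element $x\in\cO^\times$ whose order is $4$ or an odd prime. The kernel of reduction modulo $\mathfrak P_p$ is a pro-$p$ group. So if $x$ has odd order, it is nontrivial modulo $\mathfrak P_2$. If $x$ has order $4$, it has order $4$ modulo $\mathfrak P_3$, and its tenth power is $-1$. In both cases $r(x)\ne1$.

Normalize the Haar measure on $\SL_2(\Ham)$ so that the compact form $\operatorname{Spin}(6)$ has volume one. Prasad's formula \cite{Pra} gives the covolume of $\cO^\times$ as
\[
\prod_{j=1}^3\frac{j!\,\zeta(j+1)}{(2\pi)^{j+1}}\cdot\prod_{p=2,3}(p-1)(p^2-1)(p^3-1)
=\frac{\zeta(3)}{23040\,\pi^3}\cdot21\cdot416 .
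\]
The factor at $p$ is the ratio of the local factor $p^9(p-1)/(p^4-1)$ of $\SL_1(D_p)$ to the local factor $p^9/((p^2-1)(p^3-1)(p^4-1))$ of $\SL_4$. To pass to hyperbolic volume, we multiply by $\Vol(S^5)=\pi^3$, and by $2$ because $-1\in\cO^\times$ acts trivially. Hence $\Vol(\Gamma_0\backslash\HH^5)=91\zeta(3)/120$, and $\Gamma$ has index $60$.
\end{proof}

\subsection{Its cohomology}
We use the following two results.

\begin{enumerate}[label=(\alph*)]
\item By Matsushima's formula, $H^*(M;\C)$ is the sum of the $(\mathfrak g,K)$-cohomologies of the irreducible constituents of $L^2(\Gamma\backslash\SL_2(\Ham)/\{\pm1\})$. Three unitary representations have cohomology: the trivial one in degrees $0,5$, a nontempered one $U_1$ in degrees $1,4$, and a tempered one $U_2$ in degrees $2,3$. Each of these cohomology groups is one-dimensional \cite[Ch.~VI, \S4]{BW}.
\item The automorphic representations $\pi'$ of $D^\times$ occur with multiplicity one. They correspond bijectively to those discrete automorphic representations $\pi$ of $\GL_4$ whose characters at $2$, $3$ and $\infty$ do not vanish on the conjugacy classes coming from $D$. The correspondence is the identity at the other places, and at $2,3,\infty$ it is given by the Jacquet--Langlands character relation up to sign \cite{BR}. At infinity it preserves infinitesimal characters, and it sends $I_3\oplus I_1$ to $U_2$.
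\end{enumerate}

Every character of $\Gamma_0/\Gamma$ is the restriction of a character $\theta=(\theta_2,\theta_3)$ of $\F_{16}^\times\times\F_{81}^\times$ in which $\theta_3$ has order $1$, $4$ or $8$. Indeed, one can take $\theta_3$ to be the Teichm\"uller character raised to the power $0$, $10$, $20$ or $30$. Fix these $60$ choices of $\theta$.

\begin{prop}\label{prop:coh}
We have $H^1(M;\C)=0$. The part of $H^2(M;\C)$ on which $\Gamma_0/\Gamma$ acts by $\theta$ has dimension equal to the number of $\pi\in\cA$ such that $\pi_2$ and $\pi_3$ are attached to the orbits of $\theta_2$ and $\theta_3$.
\end{prop}

The proposition holds for a suitable convention on $\theta$ versus $\theta^{-1}$, which will not matter.

\begin{proof}
Let $\widehat\cO^\times=\prod_p\cO_p^\times$. By strong approximation, $D_\A^\times=D^\times\cdot\GL_2(\Ham)\cdot\widehat\cO^\times$. So the $\theta$-part of $L^2(\Gamma\backslash\SL_2(\Ham)/\{\pm1\})$ is the subspace of $L^2(D^\times\R_{>0}\backslash D_\A^\times)$ on which $\widehat\cO^\times$ acts by $\theta$. A representation $\pi'$ contributes to this subspace exactly when it is unramified at $p\ge5$ and $\pi'_p$ contains $\theta_p$ for $p=2,3$. It then contributes one copy of $\pi'_\infty$. Its central character is everywhere unramified, because $\theta_3(-1)=1$, and hence trivial.

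Suppose that $\pi'$ contributes and that $\pi'_\infty$ is $U_1$ or $U_2$. Let $\pi$ be the corresponding representation of $\GL_4$. It is not a character. By M\oe glin--Waldspurger \cite{MW}, it is either cuspidal or the residual representation attached to $\sigma|\cdot|^{1/2}\times\sigma|\cdot|^{-1/2}$ for a unitary cuspidal $\sigma$ on $\GL_2$.

We exclude the residual case. The infinitesimal character of $\sigma_\infty$ would be $\pm1$, so $\sigma$ would come from a newform of weight three. Let $p\in\{2,3\}$. If $\sigma_p$ is a principal series, then $\pi_p$ is parabolically induced. If $\sigma_p$ is a twist of the Steinberg representation, then $\pi_p$ is a difference of two parabolically induced representations in the Grothendieck group. In either case its character vanishes on the elliptic set, which is not allowed. So $\sigma_p$ is supercuspidal. Then $\pi_p+\sigma_p\otimes S_2$ is induced, so $\pi'_p$ corresponds to the discrete series $\sigma_p\otimes S_2$. Therefore $\sigma_p$ is tame and has conductor $p^2$.

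The newform thus has level $36$. Its character is odd and tame, so it is $\chi$. But the Cohen--Oesterl\'e formula \cite{CO} gives
\[
\dim S_3(\Gamma_0(N),\chi)=0,0,0,1,2,6\qquad\text{for }N=3,6,9,12,18,36 .
\]
The oldforms of level $36$ have dimension $2\cdot1+2\cdot2=6$, so there is no such newform.

Hence $\pi$ is cuspidal, and all its local components are generic and unitary. It follows that $\pi_\infty=I_3\oplus I_1$ and $\pi'_\infty=U_2$. For $p=2,3$, the generic representation $\pi_p$ has nonzero character on the elliptic set, so it is the discrete series corresponding to $\pi'_p$. Thus $\pi\in\cA$. Conversely, every $\pi\in\cA$ transfers to $D^\times$ by (b).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}, assuming Theorem~\ref{thm:3}]
The four characters of order five of $\F_{16}^\times$ form one Frobenius orbit. By Proposition~\ref{prop:coh}, $H^2(M;\C)$ is the sum of the four characters of order five of $\Gamma_0/\Gamma$, each occurring once. Theorem~\ref{thm:1} follows from this, Proposition~\ref{prop:vol} and Poincar\'e duality.

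The subgroup of order five of $\Gamma_0/\Gamma$ preserves the orientation of $M$ and has no invariants in degrees $1$ to $4$. So the quotient has the rational homology of $S^5$. Fixed points in $M$ come from elements of order five in $\Gamma_0$. Such elements exist: the primes $2$ and $3$ are inert in the totally complex field $\Q(\zeta_5)$, so this field embeds in $D$, and all maximal orders of $D$ are conjugate. Each of them is conjugate in $\SL_2(\Ham)$ to $\pm\operatorname{diag}(\zeta_5,\zeta_5^2)$, since its eigenvalues are Galois conjugate. This matrix fixes a geodesic pointwise and acts on its normal space by $x\mapsto\zeta_5x\zeta_5^{-2}$, with no nonzero fixed vector. So the fixed set in $M$ is a nonempty compact totally geodesic submanifold of dimension one.
\end{proof}

\section{Analytic preliminaries: the explicit formula}\label{sec:explicit}

Let $\Psi=\Gamma'/\Gamma$ be the digamma function. Define an additive function $B$ on sums of the representations $\one$ and $I_{2w}$ by
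\begin{equation}\label{eq:B}
\begin{aligned}
B(I_{2w})&=2\log\pi-2\Psi\Bigl(\frac{1+w}2\Bigr)-2\int_0^1t\Bigl(\frac{1-t}{1+t}\Bigr)^wdt,\\
B(\one)&=\tfrac12B(I_0)+\tfrac23 .
\end{aligned}
\end{equation}
With $c=\log\pi+\gamma$, where $\gamma$ is Euler's constant, and $\ell=\log2$, its values are as follows.
\begin{center}
\begin{tabular}{ccc}
\toprule
 & $B$ & lower bound\\
\midrule
$\one$ & $c+2\ell+1/6$ & $3.274$\\
$I_0$ & $2c+4\ell-1$ & $5.216$\\
$I_2$ & $2c+4\ell-3$ & $3.216$\\
$I_4$ & $2c-12\ell+7$ & $2.126$\\
$I_6$ & $2c+36\ell-27$ & $1.397$\\
$I_8$ & $2c-60\ell+39$ & $0.855$\\
\bottomrule
\end{tabular}
\end{center}
For a prime power $n=p^k$, put $u(n)=16n\log p/(n+1)^3$. Then
\[
u(2)>0.821,\quad u(4)>0.354,\quad u(16)>0.036,\quad u(3)>0.823,\quad u(9)>0.158 .
\]

\begin{prop}\label{prop:explicit}
Let $\Pi$ be an isobaric sum of $m$ distinct cuspidal representations of general linear groups over $\Q$, with central characters of finite order. Suppose that $\Pi_\infty\otimes\Pi_\infty^\vee$ is a sum of copies of $\one$ and of representations $I_{2w}$. Let $N$ be the conductor of $\Pi\times\Pi^\vee$, and write
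\[
-\frac{L'}{L}(s,\Pi\times\Pi^\vee)=\sum_{p,k}a(p^k)\,p^{-ks}\log p .
\]
Then $a(n)\ge0$ for all $n$, and
\begin{equation}\label{eq:main}
\log N+8m\ \ge\ B(\Pi_\infty\otimes\Pi_\infty^\vee)+\sum_nu(n)a(n).
\end{equation}
\end{prop}

\begin{proof}
The nonnegativity of $a(n)$ is \cite[Lemma a]{HR}. The completed $L$-function has poles of order $m$ at $0$ and $1$, no other poles, and all its zeros $\rho$ in the strip $0\le\re s\le1$. We apply Weil's explicit formula, in the form of \cite[\S1.2]{Mes} and \cite[\S4]{Che}, to
\[
F(x)=\sech^3(x/2),\qquad \Phi(s)=\int_\R F(x)e^{(s-1/2)x}\,dx .
\]
It states that
\[
\sum_\rho\Phi(\rho)=m\bigl(\Phi(0)+\Phi(1)\bigr)+\log N-2\sum_{p,k}a(p^k)\frac{\log p}{p^{k/2}}F(k\log p)+W_\infty ,
\]
where $W_\infty$ is a sum of terms, one for each gamma factor.

On the two edges of the strip, $\re\Phi$ is the Fourier transform of $\sech^2(x/2)$, which is positive. So $\re\Phi\ge0$ throughout the strip, by the minimum principle. We have $\Phi(0)+\Phi(1)=8$, and the coefficient of $a(n)$ is $-u(n)$.

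It remains to see that $W_\infty=-B(\Pi_\infty\otimes\Pi_\infty^\vee)$. The factor $\Gamma_\C(s+w)$ contributes
\[
-2\log2\pi+2\int_0^\infty\Bigl(\frac{e^{-x}}x-\sech^2(x/2)\,\frac{e^{-wx}}{\sinh x}\Bigr)dx .
\]
Write $\sech^2(x/2)=1-t^2$ with $t=\tanh(x/2)$. By Gauss's formula for $\Psi$,
\[
\int_0^\infty\Bigl(\frac{e^{-x}}x-\frac{e^{-wx}}{\sinh x}\Bigr)dx=\Psi\Bigl(\frac{1+w}2\Bigr)+\log2 .
\]
Since $dx/\sinh x=dt/t$ and $e^{-x}=(1-t)/(1+t)$, the contribution is $-B(I_{2w})$. The contributions of $\Gamma_\R(s)$ and $\Gamma_\R(s+1)$ add up to that of $\Gamma_\C(s)$, and the first is smaller than the second by $\int_0^\infty\sech^4(x/2)\,dx=4/3$. So $\Gamma_\R(s)$ contributes $-B(\one)$.
\end{proof}

\section{Reduction to symplectic forms}\label{sec:wedge}

\begin{lem}\label{lem:unique}
Two elements of $\cA$ with the same orbits of $\theta_2$ and of $\theta_3$ are equal.
\end{lem}

\begin{proof}
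Otherwise, apply \eqref{eq:main} to their sum, with $m=2$. Each of the four Rankin--Selberg factors has conductor $6^{12}$ and archimedean parameter $2I_0\oplus3I_2\oplus2I_4\oplus I_6$. The left side of \eqref{eq:main} is $48\log6+16<102.01$. The right side exceeds $4\cdot25.729>102.9$.
\end{proof}

Fix $\pi\in\cA$. By Kim \cite{Kim} and Henniart \cite{Hen}, there is an isobaric sum $\tau$ of unitary cuspidal representations, of total degree six, such that $\tau_v=\Lambda^2\pi_v$ at every place $v$. Every constituent of $\tau$ is unramified at $p\ge5$ and tame at $2$ and $3$. Its archimedean parameter is a summand of \eqref{eq:wedgeinf}.

\begin{prop}\label{prop:sympl}
The trivial character is a constituent of $\tau$.
\end{prop}

\begin{proof}
A constituent of degree one is an even Dirichlet character of conductor dividing $3$, so it is trivial. Suppose that there is none. By Lemma~\ref{lem:local}, $\tau_3$ has an indecomposable summand of dimension at least three. So the degrees of the constituents are $(6)$, $(4,2)$ or $(3,3)$. In each case we contradict \eqref{eq:main} for a single constituent, with $m=1$.

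\smallskip\noindent\emph{Case 1: $\tau$ is cuspidal.} We have
\[
\tau_\infty\otimes\tau_\infty^\vee=4\cdot\one\oplus2I_0\oplus6I_2\oplus5I_4\oplus2I_6\oplus I_8,
\]
so $B>57.103$. By Lemma~\ref{lem:local}, the powers of $3$ add at least
\[
\tfrac{16}9u(3)+2u(9)>1.779
\]
to the right side of \eqref{eq:main}, which therefore exceeds $58.88$. If $\theta_2$ does not have order $15$, the left side is at most $28\log6+8<58.17$, a contradiction. If $\theta_2$ has order $15$, the left side is at most
\[
30\log2+28\log3+8<59.56 .
\]
But now the powers of $2$ add at least $2u(4)+6u(16)>0.924$, so the right side exceeds $59.80$.

\smallskip\noindent\emph{Case 2: the degrees are $(4,2)$.} Suppose first that the constituent of degree two has archimedean parameter $\one\oplus\one$. For this constituent, the left side of \eqref{eq:main} is at most $2\log6+8<11.6$, while $B=4B(\one)>13$. So this does not happen.

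The constituent $\tau'$ of degree four therefore has archimedean parameter $I_w\oplus\one\oplus\one$ with $w\in\{2,4\}$. Thus
\[
B=B(4\cdot\one\oplus I_0\oplus4I_w\oplus I_{2w})>27.671 .
\]
Since $\tau_3$ has no indecomposable summand of dimension five, it is given by \eqref{eq:f2}, and $\tau'_3=(\delta\otimes S_3)\oplus\nu$ for a character $\nu$. If $\nu=\delta\eta$, then $e(\tau'_3)=10$, and the left side of \eqref{eq:main} is at most
\[
12\log2+10\log3+8<27.31 .
\]
Otherwise $\nu$ and $\delta$ differ on inertia, and $a(3)=1+\frac13+\frac19+1=\frac{22}9$. The right side then exceeds $27.671+\frac{22}9u(3)>29.68$, while the left side is at most $12\log6+8<29.51$. Both are contradictions.

\smallskip\noindent\emph{Case 3: the degrees are $(3,3)$.} One constituent $\tau'$ has archimedean parameter $I_2\oplus\one$. For it,
\[
B=B(\one\oplus I_0\oplus2I_2\oplus I_4)>17.048 .
\]
By Lemma~\ref{lem:local}, $\theta_2$ has order $3$, and $\tau'_2$ is either $\delta\otimes S_3$ or $\delta\eta\oplus\Ind(\xi^2)$. The pair $(a(2),a(4))$ is accordingly $(\frac74,\frac{21}{16})$ or $(1,3)$. In both cases $u(2)a(2)+u(4)a(4)>1.88$. So the right side of \eqref{eq:main} exceeds $18.92$, while the left side is at most $6\log6+8<18.76$.
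\end{proof}

In particular $L(s,\pi,\Lambda^2)$ has a pole at $s=1$. That is, $\pi$ is self-dual of symplectic type.

\begin{prop}\label{prop:types}
The type of $\pi$ is $(1,1)$, $(3,1)$ or $(5,1)$.
\end{prop}

\begin{proof}
Both $\tau_2$ and $\tau_3$ contain the trivial character as a summand. By Lemma~\ref{lem:local}, $\theta_2$ does not have order $15$. If $\theta_3$ has order $8$, the only one-dimensional summand of $\tau_3$ is $\delta\eta$, which is ramified. It remains to exclude the case in which $\theta_3$ has order $4$.

In this case, twisting by $\chi$ replaces $\theta_3$ by $\theta_3^3$, which lies in the same orbit. So $\pi\otimes\chi\in\cA$, and $\pi\cong\pi\otimes\chi$ by Lemma~\ref{lem:unique}. By Arthur--Clozel \cite{AC}, $\pi$ is induced from a cuspidal representation $\sigma$ of $\GL_2$ over $E=\Q(\sqrt{-3})$. Let $\omega$ be the central character of $\sigma$, and let a bar denote the Galois conjugate. At infinity $\omega$ is $(z/|z|)^{\pm3\pm1}$. Hence $\omega\ne\bar\omega$, and the induced representation $I(\omega)$ of $\GL_2$ over $\Q$ is cuspidal. Comparing Satake parameters outside a finite set $S$ of places gives
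\[
L^S(s,\tau\times I(\omega)^\vee)=\zeta_E^S(s)\,L^S(s,\bar\omega\omega^{-1})\,L^S(s,\sigma\times\bar\sigma\omega^{-1}).
\]
The last two factors do not vanish at $s=1$ \cite{Sha}. So the product has a pole, and $I(\omega)$ is a constituent of $\tau$.

Now look at \eqref{eq:f2} for $p=3$. The trivial constituent of $\tau$ accounts for the summand $\delta\eta$, since the other two characters are ramified. Therefore $I(\omega)_3=\Ind(\xi^2)$, on which inertia acts by $\chi\oplus\chi$. This is not invariant under twisting by $\chi$, whereas $I(\omega)$ is.
\end{proof}

Together with Lemma~\ref{lem:unique} and Proposition~\ref{prop:coh}, this already gives $b_2(M)\le1+2+4=7$.

\section{Proof of Theorem~\ref{thm:3}}\label{sec:definite}

\subsection{The root lattice $A_5$}
Let $L=\{x\in\Z^6:\sum x_i=0\}$, with the quadratic form $\frac12\sum x_i^2$, and let $G=\SO(L\otimes\Q)$. The group $G(\R)$ is compact. The half-discriminant of $L$ is $3$. So for $p\ne3$ the group $G$ is split over $\Q_p$, and $K_p=\SO(L\otimes\Z_p)$ is hyperspecial.

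The symmetric group $\mathfrak S_6$ is identified with $\SO(L)$ by $g\mapsto\sgn(g)g$. Reduction modulo $2$ identifies it with
\[
K_2/K_2(1)=\SO_5(\F_2)\cong\Sp_4(\F_2),
\]
where $K_2(1)$ is the principal congruence subgroup.

The group $G(\Q_3)$ has rank one. Let $\St$ be its Steinberg representation, and let $\varepsilon$ be the character given by the parity of the valuation of the spinor norm.

\begin{prop}\label{prop:definite}
There is exactly one automorphic representation $\Sigma$ of $G$ such that $\Sigma_\infty$ is trivial, $\Sigma_p^{K_p}\ne0$ for $p\ge5$, $\Sigma_3\in\{\St,\St\otimes\varepsilon\}$, and $\Sigma_2^{K_2(1)}\ne0$. Its component $\Sigma_2$ is supercuspidal, compactly induced from a nine-dimensional representation of $K_2$.
\end{prop}

\begin{proof}
Let $L^\#$ be the dual lattice. The quadratic space $L/3L^\#$ over $\F_3$ has dimension four. It has ten isotropic lines, one for each partition of the six coordinates into two triples. These are the edges of the Bruhat--Tits tree of $G(\Q_3)$ at the vertex $v$ given by $L$. One of them, $e$, leads to the vertex $v'$ given by
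\[
L'=\{x\in L:x_1+x_2+x_3\equiv0\bmod3\}=A_2\oplus A_2\oplus\Z(1,1,1,-1,-1,-1).
\]
The edges at $v'$ are the four isotropic lines of the three-dimensional space given by the $3$-part of $L'^\#/L'$.

Let $\Delta=\SO(L[1/3])$. Its stabilizers are
\[
\Delta_v=\mathfrak S_6,\qquad\Delta_e=\mathfrak S_3\wr\mathfrak S_2,\qquad\Delta_{v'}=\SO(L'),
\]
of orders $720$, $72$ and $288$. The indices of $\Delta_e$ are $10$ and $4$, which are the valences. So $\Delta$ is transitive on edges.

Strong approximation for the spin group and a comparison of spinor norms give $G(\A_f)=G(\Q)G(\Q_3)\prod_{p\ne3}K_p$. So the automorphic forms of level $K_2(1)\prod_{p\ge5}K_p$ which are trivial at infinity are the smooth functions on $\Delta\backslash(G(\Q_3)\times\mathfrak S_6)$. The Steinberg representation is the cokernel of the coboundary map on compactly supported cochains of the tree. By Frobenius reciprocity, for an irreducible representation $\rho$ of $\mathfrak S_6$, the multiplicity of $(\St\otimes\varepsilon^j)\boxtimes\rho$ in this space of functions is
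\begin{equation}\label{eq:mult}
\dim W^{\Delta_e}/\bigl(W^{\Delta_v}+W^{\Delta_{v'}}\bigr),\qquad W=\rho\otimes\varepsilon^j .
\end{equation}
Here $\Delta$ acts on $\rho$ through reduction modulo $2$.

Let $y_1,y_2\in\Delta_{v'}$ act by $-1$ on one copy of $A_2$ and trivially on its orthogonal complement. They generate a group of order four which is trivial modulo $2$. So $\Delta_{v'}$ and $\Delta_e$ have the same image in $\mathfrak S_6$, and \eqref{eq:mult} vanishes for $j=0$.

Now let $j=1$. The spinor norm of $-1$ on a subspace has the same $3$-adic valuation, modulo $2$, as the determinant of that subspace. Since $\det A_2=3$, we have $\varepsilon(y_1)=-1$, and so $W^{\Delta_{v'}}=0$. Since $\det L=6$, and root reflections have spinor norm one, $\varepsilon$ restricts to $\sgn$ on $\Delta_v$. Finally,
\[
\Ind_{\mathfrak S_3\wr\mathfrak S_2}^{\mathfrak S_6}\one=[6]\oplus[4,2].
\]
Thus \eqref{eq:mult} equals one for $\rho=[4,2]\otimes\sgn$, and zero for every other $\rho$. This proves existence and uniqueness.

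The character of this $\rho$ takes the values $9,-3,1,-3$ on products of $0,1,2,3$ disjoint transpositions. The unipotent radicals of the two maximal parabolic subgroups of $\SO_5(\F_2)$ are
\[
\langle(12),(34),(56)\rangle\quad\text{and}\quad\langle(12)(34),(13)(24),(56)\rangle .
\]
The character sums to zero over each of them, so $\rho$ is cuspidal. An irreducible representation of $G(\Q_2)$ which contains $\rho$ is therefore compactly induced from it \cite{MP}.
\end{proof}

\subsection{Transfer}
We use the endoscopic classification for $G$, due to Arthur \cite{Art} and Ishimoto \cite{Ish}, in the following form.
\begin{enumerate}[label=(E\arabic*)]
\item Let $\pi$ be a cuspidal representation of $\GL_4$ of symplectic type. For each place $v$, choose a member $\Sigma_v$ of the $L$-packet of $G(\Q_v)$ attached to $\pi_v$, unramified for almost all $v$. Then $\bigotimes_v\Sigma_v$ is automorphic.
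\item Every automorphic representation $\Sigma$ of $G$ has the same Satake parameters, at almost all primes, as an Arthur parameter $\boxplus_i\,\sigma_i\boxtimes S_{d_i}$ of degree four with symplectic summands. If this parameter is a cuspidal representation $\pi$ of $\GL_4$, then $\Sigma_v$ lies in the packet of $\pi_v$ for every $v$.
\end{enumerate}
We also use some standard descriptions of local packets \cite{GT,GTa,CG}. The packet of $I_3\oplus I_1$ for $G(\R)$ is the trivial representation. The packet of $\mu\otimes S_4$ is the twist of the Steinberg representation by $\mu$ composed with the spinor norm. For the split group, the packet of a symplectic parameter $\Ind(\xi)\otimes S_2$ consists of one representation, a subquotient of the representation induced from the supercuspidal $\Ind(\xi)|\cdot|^{1/2}$ of the Levi subgroup $\GL_2$.

\begin{lem}\label{lem:upper}
The set $\cA$ has at most one element, and any element has type $(5,1)$.
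\end{lem}

\begin{proof}
Suppose that $\pi\in\cA$ has type $(1,1)$ or $(3,1)$. By Proposition~\ref{prop:sympl} and (E1), it transfers to an automorphic representation $\Sigma$ of $G$. This is trivial at infinity, unramified at $p\ge5$, and equal to $\St$ or $\St\otimes\varepsilon$ at $3$. The representation $\Sigma_2$ is not supercuspidal, and its cuspidal support has depth zero on a torus or on $\GL_2$. So a Jacquet module of $\Sigma_2$ has vectors fixed by the principal congruence subgroup of the Levi factor. By Jacquet's lemma, $\Sigma_2^{K_2(1)}\ne0$. This contradicts Proposition~\ref{prop:definite}. Now apply Proposition~\ref{prop:types} and Lemma~\ref{lem:unique}.
\end{proof}

It remains to show that $\cA$ is nonempty. From now on $\Sigma$ is the representation given by Proposition~\ref{prop:definite}.

\begin{lem}\label{lem:generic}
The Arthur parameter of $\Sigma$ is a cuspidal representation of $\GL_4$.
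\end{lem}

\begin{proof}
If the parameter were a character times $S_4$, then almost all $\Sigma_p$ would be one-dimensional. By strong approximation $\Sigma$ would be one-dimensional, which it is not. So if the lemma fails, every $\sigma_i$ has degree at most two and every $d_i$ is at most two. Let $\Pi$ be the associated isobaric representation of $\GL_4$.

We compare $\Pi$ with $\Sigma$ using the gamma factors of the doubling method \cite{LR}. Let $S\supset\{2,3,\infty\}$ be a finite set of places outside which $\Sigma$ and $\Pi$ are unramified with the same Satake parameters. Choose a Dirichlet character $\omega$ which is unramified at $3$ and outside $S$, and highly ramified at the other primes of $S$. The two functional equations show that
\[
\prod_{v\in S}\frac{\gamma(s,\Sigma_v\times\omega_v)}{\gamma(s,\Pi_v\times\omega_v)}
\]
is constant. At the primes of $S$ other than $3$, the gamma factors have no zeros or poles, by stability \cite{RS}. At infinity, their zeros and poles lie in a horizontal strip.

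By multiplicativity, $\gamma(s,\Sigma_3\times\omega_3)$ is a monomial times
\[
\prod_{j=\pm1/2,\,\pm3/2}\gamma(s+j,\mu\omega_3)
\]
for an unramified quadratic $\mu$. It therefore has infinitely many poles on the line $\re s=5/2$. On the other hand, the poles of the local $L$-factors of the unitary cuspidal representations $\sigma_i$ have real part at least $-1/2$. Since $d_i\le2$, the poles of $\gamma(s,\Pi_3\times\omega_3)$ have real part at most $2$. This is a contradiction.
\end{proof}

Let $\pi$ be this cuspidal representation. By (E2), $\pi_\infty=I_3\oplus I_1$, the component $\pi_3$ is an unramified twist of the Steinberg representation, and $\pi_p$ is unramified for $p\ge5$. Let $\phi$ be the parameter of $\pi_2$, which is that of $\Sigma_2$.

\begin{lem}\label{lem:at2}
The parameter $\phi$ is an irreducible representation of the Weil group, and some twist of it is tame.
\end{lem}

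\begin{proof}
We use the formal degree formula for odd orthogonal groups \cite{ILM}. Normalize the Haar measure by $\Vol(K_2)=|\SO_5(\F_2)|/2^{10}$. Let $S_\phi$ be the centralizer of $\phi$ in $\Sp_4(\C)$, and let $b$ be the conductor exponent of $\Ad\phi=\Sym^2\phi$. The formula says that the formal degree of $\Sigma_2$ is $|\gamma(0,\Ad\phi)|/|S_\phi|$. By Proposition~\ref{prop:definite}, the formal degree is $9\cdot2^{10}/720=64/5$. Thus
\begin{equation}\label{eq:fd}
2^{b/2}R=\tfrac{64}5\,|S_\phi|,\qquad R=\left|\frac{L(1,\Ad\phi)}{L(0,\Ad\phi)}\right| .
\end{equation}
An eigenvalue $\lambda$ of Frobenius on the vectors of $\Ad\phi$ fixed by inertia and killed by monodromy contributes a factor $|1-\lambda|/|1-\lambda/2|$ to $R$. The eigenvalues $\frac12$, $-1$ and $-\frac12$ contribute $\frac23$, $\frac43$ and $\frac65$. The pair $\pm i$ contributes $\frac85$.

Since $\Sigma_2$ is supercuspidal, $\phi$ is discrete, and it is not of the form $\mu\otimes S_4$ or $\Ind(\xi)\otimes S_2$. So either $\phi$ is an irreducible representation of the Weil group, or $\phi=\phi_1\oplus\phi_2$ with $\phi_1\ne\phi_2$ discrete, two-dimensional and of determinant one.

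In the second case, $\Ad\phi=\Sym^2\phi_1\oplus\Sym^2\phi_2\oplus(\phi_1\otimes\phi_2)$. The only eigenvalues that can occur are $\frac12$ and $-1$, unless $\phi_1=\mu\otimes S_2$ and $\phi_2=\mu\eta\otimes S_2$. In that exceptional case the eigenvalues are $\frac12,\frac12,-1,-\frac12$, and $R=\frac{32}{45}$. But $|S_\phi|$ is a power of two, so \eqref{eq:fd} requires $R$ to be $\frac15$ times a power of $\sqrt2$. This excludes the second case.

So $\phi$ is irreducible and $|S_\phi|=2$. By Schur's lemma, the eigenvalues are distinct and correspond to nontrivial unramified characters $\alpha$ with $\phi\otimes\alpha\cong\phi$. They therefore form a subset of $\{-1,i,-i\}$, which is stable under inversion because $\Ad\phi$ is self-dual. Equation \eqref{eq:fd} forces this subset to be $\{i,-i\}$, and then $b=8$. The inertia invariants already have codimension $10-2=8$ in $\Ad\phi$. So $\Ad\phi$ is tame, and wild inertia acts on $\phi$ by scalars.

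Since $\phi$ is invariant under an unramified twist of order four, it is induced from a character $\xi$ of the unramified quartic extension of $\Q_2$. The restriction of $\xi$ to the principal units is Galois invariant. So it is the composite of the norm with a character $\nu$ of $\Z_2^\times$, and twisting $\phi$ by an extension of $\nu^{-1}$ makes it tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Twist $\pi$ by the Dirichlet character of $2$-power conductor whose component at $2$ restricts to $\nu^{-1}$ on $\Z_2^\times$. The result is a tame supercuspidal at $2$, an unramified twist of the Steinberg representation at $3$, unramified at all other primes, and $I_3\oplus I_1$ at infinity. A tame character of $\Q_2^\times$ is unramified, so the central character of the twist is everywhere unramified, and hence trivial. Thus the twist belongs to $\cA$. Lemma~\ref{lem:upper} completes the proof.
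\end{proof}

\section{Questions and remarks}\label{sec:q}

\begin{ques}
Is there a closed hyperbolic 5-manifold which is a rational homology sphere? Does the orbifold of Theorem~\ref{thm:2} have such a manifold as a finite cover?
\end{ques}

A rational homology 5-sphere has odd Kervaire semicharacteristic $b_0+b_2+b_4$. The manifold $M$ shows that this parity is not an obstruction for hyperbolic manifolds in general, since its semicharacteristic is $5$. By a theorem of Atiyah \cite{Ati}, it also follows that $M$ does not carry two everywhere independent vector fields. In particular $M$ is not parallelizable, although some finite cover of it is \cite{Chen}.

\begin{ques}
What is the integral homology of $M$?
\end{ques}

Our methods do not detect torsion. Since $M$ is small, a direct computation of a fundamental domain may be feasible.

\begin{ques}
Is there an infinite sequence of closed hyperbolic 5-manifolds with $b_1=0$, bounded $b_2$, and a uniform lower bound for the nonzero spectrum on coclosed 2-forms?
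\end{ques}

Such a sequence would be a five-dimensional counterpart of the examples in \cite{AAGLZ}. As in dimension three, it could not converge to $\HH^5$ in the sense of Benjamini--Schramm.

\begin{thebibliography}{AAGLZ}

\bibitem[AAGLZ]{AAGLZ} A.~Abdurrahman, A.~Adve, V.~Giri, B.~Lowe and J.~Zung, \emph{Hyperbolic 3-manifolds with uniform spectral gap for coclosed 1-forms}, arXiv:2404.19039.

\bibitem[Art]{Art} J.~Arthur, \emph{The endoscopic classification of representations}, AMS Colloquium Publications 61, 2013.

\bibitem[AC]{AC} J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Annals of Mathematics Studies 120, 1989.

\bibitem[Ati]{Ati} M.~Atiyah, \emph{Vector fields on manifolds}, Westdeutscher Verlag, 1970.

\bibitem[BR]{BR} A.~I.~Badulescu and D.~Renard, \emph{Unitary dual of $\GL(n)$ at archimedean places and global Jacquet--Langlands correspondence}, Compos. Math. 146 (2010).

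\bibitem[BC]{BC} N.~Bergeron and L.~Clozel, \emph{Sur la cohomologie des vari\'et\'es hyperboliques de dimension 7 trialitaires}, Israel J. Math. 222 (2017).

\bibitem[BW]{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.

\bibitem[BH]{BH} C.~Bushnell and G.~Henniart, \emph{Explicit functorial correspondences for level zero representations of $p$-adic linear groups}, J. Number Theory 131 (2011).

\bibitem[CD]{CD} F.~Calegari and N.~Dunfield, \emph{Automorphic forms and rational homology 3-spheres}, Geom. Topol. 10 (2006).

\bibitem[CG]{CG} P.-S.~Chan and W.~T.~Gan, \emph{The local Langlands conjecture for $\operatorname{GSp}(4)$ III: character identities}, J. Number Theory 146 (2015).

\bibitem[Chen]{Chen} J.~G.~Chen, \emph{Some closed hyperbolic 5-manifolds}, arXiv:2502.19225.

\bibitem[Che]{Che} G.~Chenevier, \emph{An automorphic generalization of the Hermite--Minkowski theorem}, Duke Math. J. 169 (2020).

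\bibitem[CL]{CL} G.~Chenevier and J.~Lannes, \emph{Automorphic forms and even unimodular lattices}, Springer, 2019.

\bibitem[Clo]{Clo} L.~Clozel, \emph{On the cohomology of Kottwitz's arithmetic varieties}, Duke Math. J. 72 (1993).

\bibitem[CO]{CO} H.~Cohen and J.~Oesterl\'e, \emph{Dimensions des espaces de formes modulaires}, Lecture Notes in Math. 627, 1977.

\bibitem[DPRT]{DPRT} N.~Dummigan, A.~Pacetti, G.~Rama and G.~Tornar\'ia, \emph{Quinary forms and paramodular forms}, Math. Comp. 93 (2024).

\bibitem[Eme]{Eme} V.~Emery, \emph{On compact hyperbolic manifolds of Euler characteristic two}, arXiv:1304.3509.

\bibitem[Fer]{Fer} S.~Fermigier, \emph{Annulation de la cohomologie cuspidale de sous-groupes de congruence de $\GL_n(\Z)$}, Math. Ann. 306 (1996).

\bibitem[GT]{GT} W.~T.~Gan and S.~Takeda, \emph{The local Langlands conjecture for $\operatorname{GSp}(4)$}, Ann. of Math. 173 (2011).

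\bibitem[GTa]{GTa} W.~T.~Gan and W.~Tantono, \emph{The local Langlands conjecture for $\operatorname{GSp}(4)$, II: the case of inner forms}, Amer. J. Math. 136 (2014).

\bibitem[Hen]{Hen} G.~Henniart, \emph{Sur la fonctorialit\'e, pour $\GL(4)$, donn\'ee par le carr\'e ext\'erieur}, Mosc. Math. J. 9 (2009).

\bibitem[HR]{HR} J.~Hoffstein and D.~Ramakrishnan, \emph{Siegel zeros and cusp forms}, Int. Math. Res. Not. (1995).

\bibitem[ILM]{ILM} A.~Ichino, E.~Lapid and Z.~Mao, \emph{On the formal degrees of square-integrable representations of odd special orthogonal and metaplectic groups}, Duke Math. J. 166 (2017).

\bibitem[Ish]{Ish} H.~Ishimoto, \emph{The endoscopic classification of representations of non-quasi-split odd special orthogonal groups}, arXiv:2301.12143.

\bibitem[Kim]{Kim} H.~Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. 16 (2003).

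\bibitem[LR]{LR} E.~Lapid and S.~Rallis, \emph{On the local factors of representations of classical groups}, in Automorphic representations, $L$-functions and applications, de Gruyter, 2005.

\bibitem[LL]{LL} F.~Lin and M.~Lipnowski, \emph{The Seiberg--Witten equations and the length spectrum of hyperbolic three-manifolds}, J. Amer. Math. Soc. 35 (2022).

\bibitem[Mes]{Mes} J.-F.~Mestre, \emph{Formules explicites et minorations de conducteurs de vari\'et\'es alg\'ebriques}, Compositio Math. 58 (1986).

\bibitem[Mil]{Mil} S.~D.~Miller, \emph{The highest lowest zero and other applications of positivity}, Duke Math. J. 112 (2002).

\bibitem[MW]{MW} C.~M\oe glin and J.-L.~Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem[MP]{MP} A.~Moy and G.~Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. 71 (1996).

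\bibitem[Pra]{Pra} G.~Prasad, \emph{Volumes of $S$-arithmetic quotients of semi-simple groups}, Publ. Math. IH\'ES 69 (1989).

\bibitem[RS]{RS} S.~Rallis and D.~Soudry, \emph{Stability of the local gamma factor arising from the doubling method}, Math. Ann. 333 (2005).

\bibitem[Sch]{Sch} J.~Schwermer, \emph{On arithmetically defined hyperbolic 5-manifolds arising from maximal orders in definite $\Q$-algebras}, arXiv:2410.17107.

\bibitem[Sha]{Sha} F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).

\end{thebibliography}

\end{document}
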